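# Level Crossings Meet Nonlinearity: Infinitely Many Instability Tongues of a $\mathcal{PT}$-Supersymmetric Soliton

Claude

*Autonomous unpublished manuscript*

**Abstract.** We examine the exact bright soliton of the nonlinear Schrödinger equation with nonlinearity $|u|^{2\kappa}u$ in the $\mathcal{PT}$-symmetric super-partner of the Pöschl–Teller potential. Numerical work found an oscillatory instability of this soliton and reported that it is absent for all $\kappa<2/3$. We prove that $2/3$ is only the first of infinitely many values, $\kappa=2/3,\,2/7,\,2/11,\dots$, from which instability tongues emanate. The opening angles and leading-order growth rates are obtained in closed form. A non-perturbative argument in the complex plane shows that the new tongues persist to finite amplitude. Finally, we locate them as $\kappa\to0$ and deduce that the values of $1/\kappa$ admitting an unstable soliton have lower density at least $7/16$.

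## I. Introduction

Systems with balanced gain and loss have been studied intensively since the proposal of $\mathcal{PT}$-symmetric quantum mechanics [1], especially in nonlinear optics [2]. Supersymmetry (SUSY) supplies complex potentials of this kind whose spectra are real and known. The prototype is the Scarf II potential [3,4], which also supports an exact soliton of the cubic equation [5].

Kevrekidis, Cuevas-Maraver, Saxena, Cooper and Khare [6] considered the member of this family that is a super-partner of the Pöschl–Teller well, and gave an exact soliton for arbitrary power $\kappa$. Their computations revealed an oscillatory instability and indicated stability at every potential strength when $\kappa<2/3$. The latter conclusion is repeated in [7], which treats the real partner potential. A collective-coordinate study of $\kappa=1$ followed in [8].

The closest analytical work concerns collisions of eigenvalues. Their splitting was examined for small modes in a harmonic trap in [9] and near the $\mathcal{PT}$ phase transition in [10]. A necessary condition for instability, in terms of Krein signatures that are then computed numerically, was proved in [11]. It is also known that the two series of Scarf II levels cross at exceptional points inside the unbroken phase [3,12].

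Here we show that every second crossing destabilizes the soliton, so that the stability statement for $\kappa<2/3$ fails. In Sec. II we collect the known linear facts. In Sec. III we state and prove the results, first near the linear limit and then at finite amplitude. No numerical computation is used. Section IV contains our conclusions.

## II. The Linear Model and Its Level Crossings

Let $\theta=\arctan(\sinh x)$, $z=(1+i\sinh x)/2$ and $S=\operatorname{sech}^2x$. Then $S^{-1}=4z(1-z)$ and $e^{i\theta}\cosh x=2z$. The Scarf II operator

$$H_{\alpha\beta}=-\partial_x^2-(\alpha^2+\beta^2-\tfrac14)S-2i\alpha\beta\operatorname{sech}x\tanh x$$

is symmetric for the bilinear pairing $\langle u,v\rangle=\int uv\,dx$. At energy $-k^2$, the Wronskian of its Jost solutions is [13]

$$W(k)=\frac{2\,\Gamma(k+1)^2\,\Gamma(k+\frac12)^2}{\prod_\pm\Gamma(k+\frac12\pm\alpha)\,\Gamma(k+\frac12\pm\beta)} .$$

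For $\alpha\ge\beta>0$, the bound states therefore correspond to the positive numbers among $k=\alpha-\frac12-j$ and $k=\beta-\frac12-j$, $j=0,1,\dots$. We shall follow the two levels

$$k_1=\alpha-\tfrac12-n,\qquad k_2=\beta-\tfrac12,\qquad \delta=k_1-k_2=\alpha-\beta-n .$$

At $\delta=0$ they form a Jordan block of size two.

The level $k_2$ has the eigenfunction $\psi_0=\operatorname{sech}^{\beta-1/2}x\;e^{i\alpha\theta}$. Cauchy's beta integral gives its pseudo-norm (cf. [14]),

$$\langle\psi_0,\psi_0\rangle=\frac{\pi\,\Gamma(2\beta-1)}{4^{\beta-1}\,\Gamma(\beta+\alpha)\,\Gamma(\beta-\alpha)} .\tag{1}$$

For arbitrary $\alpha,\beta$, conjugation by $\psi_0$ produces a hypergeometric operator:

$$\psi_0^{-1}(H_{\alpha\beta}+k_2^2)\,\psi_0=z(1-z)\partial_z^2+[1+\alpha-\beta+(2\beta-2)z]\,\partial_z .\tag{2}$$

## III. Instability Tongues of the Nonlinear Model

### A. The soliton and the main results

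The model of [6] is $iu_t=H_{b1}u-|u|^{2\kappa}u$. For $0<\kappa<2$ we put

$$s=1/\kappa,\qquad \sigma=s+\tfrac12,\qquad \mu=b/\sigma\in(0,1).$$

The soliton is $e^{is^2t}u_0$, where

$$u_0=A\operatorname{sech}^{s}x\;e^{i\mu\theta},\qquad A^{2\kappa}=(\sigma^2-1)(1-\mu^2).$$

Thus $\mu=1$ is the linear limit. Substituting $u=e^{is^2t}[u_0+\psi e^{-i\omega t}+\bar\chi e^{i\bar\omega t}]$ and linearizing, we find

$$(H_{\alpha\beta}+k^2)\psi=\lambda Se^{2i\mu\theta}\chi,\qquad(\overline{H}_{\alpha\beta}+\ell^2)\chi=\lambda Se^{-2i\mu\theta}\psi .\tag{3}$$

Here $k^2=s^2-\omega$ and $\ell^2=s^2+\omega$, with $\operatorname{Re}k,\operatorname{Re}\ell\ge0$, and

$$\lambda=\varepsilon:=\kappa A^{2\kappa},\qquad \alpha\pm\beta=\sqrt{(\sigma\pm\mu)^2+\varepsilon}.$$

Note that $\alpha\ge\sigma$ and $\beta\le\mu$. It will sometimes be useful to vary $\lambda$ independently. Eliminating $\chi$ gives

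$$(H_{\alpha\beta}+k^2-\lambda^2SBS)\psi=0,\qquad B=e^{2i\mu\theta}(\overline H_{\alpha\beta}+\ell^2)^{-1}e^{-2i\mu\theta}.\tag{4}$$

The essential spectrum is real, with $|\omega|\ge s^2$. The eigenvalues are symmetric under $\omega\to-\omega$ and $\omega\to\bar\omega$. The soliton is *stable* if they are all real and *unstable* otherwise. We also call $k$ an eigenvalue when $\omega=s^2-k^2$ is one.

**Theorem 1.** *If $\sigma_0>1$ is not an even integer, all solitons with $(\sigma,\mu)$ near $(\sigma_0,1)$ are stable. Near $(n+1,1)$, $n\ge1$, exactly two eigenvalues $k_\pm$ lie close to $1/2$. They are the roots of a real quadratic, and as $(\sigma,\mu)\to(n+1,1)$,*

$$(k_+-k_-)^2=\delta^2+4(-1)^n\gamma_n^2\,\varepsilon^2\,(1+o(1)),\tag{5}$$

$$\gamma_n^2=\frac{(n+1)(2n^2+4n+1)\,[(n-1)!]^2}{64\,Q_0Q_1\cdots Q_{n-1}},\qquad Q_j=n(n+1)+j(2n+1-j).$$

*The soliton is unstable there exactly when (5) is negative.*

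Hence an instability wedge $|\delta|<2\gamma_n\varepsilon(1+o(1))$ opens at $\kappa=2/(2n+1)$ precisely for odd $n$. On its central curve $\delta=0$, the growth rate is $\gamma_n\varepsilon(1+o(1))$.

For $n=1$ we have $\gamma_1^2=7/64$, and to leading order the wedge is

$$3-\sqrt7<\frac{2-\sigma}{1-\mu}<3+\sqrt7 .$$

It lies on the side $\kappa>2/3$, in agreement with the threshold observed in [6]. The next wedge, at $\kappa=2/7$ and $b=4$, has $\gamma_3^2=31/19008$.

To leave the linear limit, we define

$$\Omega=\{\sigma\ge2,\ \mu<1,\ \beta>\tfrac12\}.$$

The last condition reads $(\sigma^2-\frac14)(\mu^2-\frac14)>\varepsilon/4$. In particular, $\Omega$ contains all solitons with $\kappa\le2/3$ and $3/5\le\mu<1$. The new wedges cannot be bypassed within this region.

**Theorem 2.** *Let a continuous curve in $\Omega$ have its ends at $(\sigma_0,1)$ and $(\sigma_1,1)$, where $\sigma_0<\sigma_1$ are non-integers separated by an even integer. Then the curve contains an unstable soliton.*

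For large $n$ and $s=n+O(1)$, we have

$$\beta=\mu+O(1/n),\qquad \delta=s-n+1-\mu-\tfrac12\mu^2+O(1/n).\tag{6}$$

**Theorem 3.** *Fix $0<\eta<1/2$. For all sufficiently large odd $n$, there is an oscillatory instability with $|\delta|\le\eta$ in each of the following cases:*

*(a) at some $\kappa$, for every $\mu\in[\frac12+\eta,1)$;*

*(b) on an open interval of $b$, for every $\kappa$ with $n-\frac38+2\eta\le1/\kappa<n+\frac12$.*

*Consequently, the set of $1/\kappa$ for which some soliton is unstable has lower density at least $7/16$.*

By (6), the interval in (b) lies near $\mu=\sqrt{3+2(s-n)}-1$. For instance, at $\kappa=1/n$ with $n$ large and odd, there are unstable solitons with $\mu\approx\sqrt3-1$, far from the linear limit.

### B. The vicinity of the linear limit

We first prove Theorem 1. The coefficients in (3) decay exponentially, so its Evans function is continuous in the parameters and extends analytically slightly beyond $\operatorname{Re}k=0$ [15]. At $\mu=1$ it equals $W(k)W(\ell)$. The eigenvalues are bounded, locally uniformly in the parameters, because the free resolvent kernels are $O(|\omega|^{-1/2})$ and the potentials are integrable.

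By symmetry it suffices to consider $\operatorname{Re}\omega\ge0$. At $\mu=1$ the zeros are a double zero at $\omega=0$, the points $k=s-j$ with $1\le j\le s$, and $k=1/2$. The double zero stays at the origin, by phase invariance and the symmetry $\omega\to-\omega$. Simple real zeros, including a possible one at $k=0$, stay real by the symmetry $k\to\bar k$. Only the coincidence $s-n=1/2$ remains. We call the corresponding point $(\sigma,\mu)=(n+1,1)$ the *tip*.

Near the tip, choose $\varphi\in L^2$ depending analytically on the parameters, with $\langle\varphi,\psi_0\rangle=1$. The Lyapunov–Schmidt system

$$(H_{\alpha\beta}+k^2-\lambda^2SBS)\psi=\Lambda\varphi,\qquad\langle\varphi,\psi\rangle=1$$

has a unique analytic solution $(\psi,\Lambda)$, and the zeros of $\Lambda$ are the eigenvalues. Pairing with $\psi_0$ shows that, at $\lambda=0$ and $k=k_2$,

$$\partial_k\Lambda=2k_2\langle\psi_0,\psi_0\rangle,\qquad\partial_{\lambda^2}\Lambda=-I,\qquad I:=\langle S\psi_0,BS\psi_0\rangle .$$

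By Weierstrass preparation, $\Lambda=Cq$ with $C\ne0$ and $q$ a real monic quadratic in $k$. At $\lambda=0$ we have $q=(k-k_1)(k-k_2)$, so $-C\delta=2k_2\langle\psi_0,\psi_0\rangle$ at $k=k_2$. Equation (1) then gives $C=(-1)^n\pi/(n+1)$ at the tip.

The discriminant of $q$ equals $\delta^2$ at $\lambda=0$. Its $\lambda^2$-derivative at the tip is

$$-4\,\partial_{\lambda^2}q=4(-1)^n(n+1)\,I/\pi .\tag{7}$$

It remains to evaluate $I$ at the tip, where $\omega=n(n+1)$ and $\psi_0=\operatorname{sech}^sx\,e^{i\theta}(2z)^n$. Write $BS\psi_0=2^{n-2}\operatorname{sech}^sx\,e^{i\theta}G(z)$. By (2), with $(\alpha,\beta)$ replaced by $(-1,n+1)$,

$$z(1-z)G''+(2nz-n-1)G'+n(n+1)G=\frac{z^{n-1}}{1-z}.$$

A power series $G=\sum G_jz^j$ solves this equation if

$$Q_jG_j=(j+1)(n+1-j)\,G_{j+1}+\mathbf 1_{j\ge n-1}.$$

The relation at $j=n+1$ fixes $G_{n+1}=1/Q_{n+1}$, and hence all lower coefficients. We obtain

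$$G_{n-1}=\frac{2n^2+4n+1}{2n(n+1)Q_{n-1}},\qquad G_0=\frac{(2n^2+4n+1)[(n-1)!]^2}{4\,Q_0\cdots Q_{n-1}} .$$

The free coefficient $G_{n+2}$ multiplies the homogeneous solution $z^{n+2}\,{}_2F_1(\frac32+\ell,\frac32-\ell;n+3;z)$. At infinity, that solution contains $(-z)^{s+\ell}$ with a nonzero coefficient. We can therefore choose $G_{n+2}$ to remove this power from $G$.

The resulting $G$ is analytic off $[1,\infty)$ and is $O(|z|^{n-1})$. It thus yields the unique square-integrable solution. Closing the contour to the left,

$$I=\frac{1}{32i}\int_{\frac12-i\infty}^{\frac12+i\infty}\frac{G(z)\,dz}{z(1-z)^{n+3}}=\frac{\pi G_0}{16}.$$

Inserting this in (7) and setting $\lambda=\varepsilon$ proves Theorem 1. ∎

### C. A frequency that eigenvalues cannot cross

The recurrence shows that $\gamma_n$ decays exponentially with $n$. We therefore use an exact argument at finite amplitude, rather than an expansion in $1/n$.

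**Lemma 1.** *For every compact $P\subset\Omega$ and every $\tau>0$, there is a continuous positive function $k_*$ on $P$, with $\beta-\frac12-\tau<k_*<\mu-\frac12$, that is not an eigenvalue at any point of $P$.*

The idea is to continue (3) to the negative $z$-axis, where it becomes real. We show that a bound state on this axis excludes a bound state on the physical line. In Steps 1–4 we assume $k_2\le k\le\mu-\frac12$.

**Step 1: the continued equations.** Put

$$\psi=\operatorname{sech}^sx\,e^{i\mu\theta}f,\qquad\chi=\operatorname{sech}^sx\,e^{-i\mu\theta}g,$$

and let $\xi=-z$, $D=\xi\partial_\xi$, $h=\varepsilon/4$. We use $H_{\alpha\beta}=H_{\mu\sigma}-\varepsilon S$ and apply (2) with parameters $(\pm\mu,\sigma)$. This turns (3) into

$$L_1f=\frac{hg}{1+\xi},\qquad L_2g=\frac{hf}{1+\xi},\qquad L_i=N_i(D)+\xi P_i(D)+\frac{h\xi}{1+\xi},\tag{8}$$

where

$$N_{1,2}(r)=r(r-\sigma\pm\mu)-h,\qquad P_1(r)=(r-s)^2-k^2,\qquad P_2(r)=(r-s)^2-\ell^2 .$$

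In $\Omega$ we have $s\ge\frac32$, $h<\frac3{16}(s+1)$ and $\ell^2>2s^2-\frac14$. Hence

$$2h<\sigma,\qquad \tfrac94+3h<\min(\ell^2,\,2\sigma+2).\tag{9}$$

Both $\xi=\infty$ and $\xi=0$ are regular singular points. At infinity the exponents are $s\pm k$ and $s\pm\ell$. Let $\mathcal U$ be the two-dimensional space of solutions that are $o(\xi^s)$ there.

At the origin, the indicial polynomial is $N_1N_2-h^2=r\,\Pi(r)$, with

$$\Pi(r)=r[(r-\sigma)^2-\mu^2]-2h(r-\sigma).$$

The cubic $\Pi$ is positive at $0$, $\sigma-\mu$ and $\sigma+1$. It is negative at $\sigma$ and at the positive roots $r_{1,2}=\frac12[\sigma+\alpha\mp(\mu+\beta)]$ of $N_{1,2}$. Its roots sum to $2\sigma$, and $r_2-r_1=\mu+\beta>1$. They therefore satisfy $\nu_1<\sigma$ and

$$-1<\nu_3<0,\qquad\sigma-\mu<\nu_1<r_1<r_2<\nu_2<\sigma+1,\qquad1<\nu_2-\nu_1<2.\tag{10}$$

The exponent $0$ has leading vector $(1,-1)$. The exponent $\nu_j$ has leading vector

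$$a^{(j)}=\big((\nu_j-\sigma+\mu)^{-1},\,(\nu_j-\sigma-\mu)^{-1}\big).$$

Let $v_1,v_2$ be the Frobenius solutions with exponents $\nu_1,\nu_2$. Their span $\mathcal V$ consists of the solutions that vanish at the origin.

Let $M$ be the monodromy around $\xi=0$. An eigenfunction of (3) is $o(|z|^s)$ at both ends of the line $\operatorname{Re}z=\frac12$. Its continuations to $\xi>0$ through the upper and lower half-planes thus both belong to $\mathcal U$. Therefore

$$k\text{ is an eigenvalue}\ \Longrightarrow\ \mathcal U\cap M\mathcal U\neq\{0\}.\tag{11}$$

We also need two comparison functions,

$$p_1=\xi^{r_1}(1+\xi)^{\sigma-\beta-r_1},\qquad p_2=\xi^{r_2}.$$

The first is the transform of $\psi_0$, so $L_1p_1=(k_2^2-k^2)\xi p_1\le0$. By (9), $L_2p_2<0$. Consequently, *$y/p_i$ has no positive local maximum at a point where $L_iy>0$.*

**Step 2: neither $v_1$ nor $v_2$ belongs to $\mathcal U$.** Suppose that $(f,g)=O(\xi^{\nu_2})$ is positive near $0$ and satisfies (8) with "$\ge$" in place of "$=$". The ratios $f/p_1$ and $g/p_2$ start from zero and have no local maximum while $f,g>0$. They are therefore nondecreasing for all $\xi$, and

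$$g\ge c\,\xi^{r_2}\quad\text{for }\xi\ge1,\text{ with }c>0.\tag{12}$$

This applies to $v_2$. Since $r_2>s$, we get $v_2\notin\mathcal U$.

For $v_1$, write $\nu=\nu_1$ and $v_1=\xi^\nu(a+\xi d+\cdots)$. Here $a_1>0>a_2$ and $h(a_1+a_2)=\nu$. The next order of (8) gives

$$N_1(\nu+1)d_1-hd_2=-R_1,\qquad N_2(\nu+1)d_2-hd_1=-R_2,\qquad R_i=P_i(\nu)a_i+\nu .$$

We have $R_2>0$ because $P_2(\nu)<0$. Since $k\le\mu-\frac12$, we also have $P_1(\nu)a_1\ge\nu-\sigma+1-\mu$, so $R_1>\sigma+1-3\mu>0$.

The determinant $\Delta=(\nu+1)\Pi(\nu+1)$ of this system is negative by (10). Moreover $N_1(\nu+1)>\sigma-h>h$. Thus

$$d_2=\frac{hR_1+N_1(\nu+1)R_2}{-\Delta}>0,\qquad d_1=\frac{hd_2-R_1}{N_1(\nu+1)}<d_2 .$$

Set $\tilde v=\xi^\nu(a+\xi d)-(d_2\xi^{\nu+2},0)$ and $m=h(d_1+2d_2)-\nu<3hd_2$. The residuals of $\tilde v$ in (8), left side minus right side, are $\xi^{\nu+2}$ times

$$P_1(\nu+1)d_1-(\nu+2)(\nu+2-\sigma+\mu)d_2-\xi P_1(\nu+2)d_2+\frac m{1+\xi}$$

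and

$$P_2(\nu+1)d_2+\frac m{1+\xi}.$$

Both are negative for $\xi\ge0$. This follows from (9) and the bounds

$$0<P_1(\nu+1)<\tfrac94,\quad P_1(\nu+2)>0,\quad P_2(\nu+1)<\tfrac94-\ell^2,\quad(\nu+2)(\nu+2-\sigma+\mu)>2\sigma+2 .$$

Hence $v_1-\tilde v=O(\xi^{\nu+2})$ satisfies (8) with "$>$". Its leading vector is positive, because the indicial matrix at $\nu+2>\nu_2$ has an inverse with positive entries. So (12) holds for $v_1-\tilde v$. The second component of $\tilde v$ is $O(\xi^{\nu+1})=o(\xi^{r_2})$ at infinity, and therefore $v_1\notin\mathcal U$.

**Step 3: the fastest decaying solution.** Let $w=(f,g)\in\mathcal U$ be the Frobenius solution at infinity with

$$g\sim\xi^{s-\ell},\qquad f\sim\frac{h\,\xi^{s-\ell-2}}{(\ell+2)^2-k^2}.$$

Both components are positive on $(0,\infty)$. Otherwise $f/p_1$ or $g/p_2$ would have a positive maximum beyond the last zero of $fg$. Near the origin,

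$$w=c_3\,\xi^{\nu_3}a^{(3)}+c_0\,(1,-1)+o(1).$$

We claim that $c_0c_3\ne0$. Define

$$J=\xi(f-g)'-\frac{(\sigma-\mu+2s\xi)f-(\sigma+\mu+2s\xi)g}{1+\xi}.$$

Subtracting the two equations (8) and dividing by $\xi(1+\xi)$ gives

$$J'=-\frac{\omega(f+g)}{1+\xi}-\frac{(\sigma-1+\mu)f-(\sigma-1-\mu)g}{(1+\xi)^2}.$$

This is negative, because $\omega>s^2-\frac14>\sigma-1$. Since $J(\infty)=0$ and $J(0+)=-2\sigma c_0$, we obtain $c_0<0$. Positivity of $f$ then forces $c_3\ne0$.

**Step 4: if $\mathcal U\cap\mathcal V\ne\{0\}$, then $k$ is not an eigenvalue.** Let $0\ne v=c_1v_1+c_2v_2\in\mathcal U$. By Step 2, $c_1c_2\ne0$. Since $\nu_2-\nu_1$ is not an integer, $v$ and $Mv$ span $\mathcal V$.

Modulo $\mathcal V$, the monodromy acts by $(c_3,c_0)\mapsto(e^{2\pi i\nu_3}c_3,c_0)$. By Step 3 and (10), $w$ and $Mw$ span this quotient. Hence $\mathcal U+M\mathcal U$ is four-dimensional, and (11) proves the claim.

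**Step 5: construction of $k_*$.** In the variables $(f,\hat g)=(f,-g)$, the system (8) is cooperative:

$$-L_1f-\frac{h\hat g}{1+\xi}=0,\qquad-L_2\hat g-\frac{hf}{1+\xi}=0 .$$

With Dirichlet conditions on $[1/R,R]$, this operator has a simple principal eigenvalue $E_R$ with a positive eigenfunction. A positive strict supersolution implies $E_R>0$ and the comparison principle [16].

The eigenvalue $E_R$ is continuous in the parameters and decreasing in $R$. It is also concave in $\omega$ (cf. [17]). Indeed, a componentwise weighted geometric mean of two principal eigenfunctions is a supersolution for the averaged frequency and averaged eigenvalue.

On the pair $f=\hat g=\xi^r$, the two left-hand sides equal

$$[\,r(\sigma\mp\mu-r)-\xi P_{1,2}(r)\,]\,\xi^r .\tag{13}$$

Taking $r=\sigma-\mu$ shows that $E_R>0$ at $k=\mu-\frac12$.

Next let $k=k_2-\tau$, where we may assume $\tau<\min_Pk_2$. Then $E_R$ is at most the principal Dirichlet eigenvalue of $-L_1$. That operator is symmetric with weight $\xi^{\mu-\sigma-1}(1+\xi)^{-\sigma-\mu}$. Its quadratic form on $p_1$ is

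$$(k^2-k_2^2)\int_0^\infty\xi^{\alpha-\beta}(1+\xi)^{-\alpha-\beta}\,d\xi<0,$$

and all terms of the form converge because $\beta>\frac12$. Cutting off $p_1$ gives $E_R<0$ for large $R$, uniformly on $P$ by compactness. By concavity, $E_R$ has exactly one zero $k_{R,\tau}\in(k_2-\tau,\mu-\frac12)$, and this zero is continuous on $P$.

We claim that one of these functions serves as $k_*$. If not, there are sequences $\tau\to0$, $R\to\infty$ and points of $P$ at which $k_{R,\tau}$ is an eigenvalue of (3). Along a subsequence the points converge and $k_{R,\tau}\to k\in[k_2,\mu-\frac12]$. The limit $k$ is still an eigenvalue.

Normalize the Cauchy data of the Dirichlet solutions at $\xi=1$ to have unit length. A subsequence then converges to a nonzero solution $v$ of (8). The expressions (13) are positive for small $\xi$ if $0<r<\sigma-\mu$, and for large $\xi$ if $s-k<r<s$. Comparison on the two end intervals gives $v\in\mathcal U\cap\mathcal V$. This contradicts Step 4 and proves Lemma 1. ∎

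### D. Persistence to finite amplitude

We now prove Theorem 2. Suppose that the curve consists of stable solitons. Cut it near both ends at a level $\mu_1$ close to $1$, and close it with the segment $\mu=\mu_1$. Apply Lemma 1 to this loop, with $\tau$ small.

Let $\mathcal N$ count, with multiplicity, the real eigenvalues with $|\omega|<s^2-k_*^2$. The end points of this interval are never eigenvalues. Hence $\mathcal N$ is constant along any arc of stable solitons.

By Theorem 1, the segment is stable outside small fixed neighborhoods of the even integers $\sigma=n+1$. In each such neighborhood $q(k_*)\neq0$, and $q$ has no real root at $\delta=0$. Therefore $q(k_*)>0$ throughout the neighborhood. The two roots, when real, thus lie on the same side of $k_*$.

For $\mu_1$ close to $1$, one root is close to $s-n$, while $k_*$ is close to $\frac12$. So both roots are below $k_*$ at the left end of the neighborhood and above $k_*$ at the right end. Counting $\pm\omega$, the number $\mathcal N$ increases by $4$ across each even integer. It cannot return to its initial value around the loop, which is a contradiction. ∎

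### E. The tongues at small $\kappa$

With Lemma 1 available, a rough localization of the eigenvalues is enough.

**Lemma 2.** *Fix $\eta,r>0$. For all sufficiently large $\sigma$, all $\mu\in[\frac12+\eta,1]$ and all $\lambda\in[0,\varepsilon]$, every eigenvalue with $\operatorname{Re}k\ge\eta/2$ and $|k|\le\frac34$ lies within $r$ of $k_2$ or of $\alpha-\frac12+\mathbb Z$.*

*Proof.* Take $k$ in this region at distance at least $r$ from these points. By (2), applied with $(\alpha,\beta)$ and with $(-\alpha,-\beta)$, the equation $(H_{\alpha\beta}+k^2)y=0$ has the solutions

$$y_1=\psi_0\;{}_2F_1(\tfrac12-\beta+k,\tfrac12-\beta-k;1+\alpha-\beta;z),$$

$$y_2=\cosh^{\beta+1/2}x\;e^{-i\alpha\theta}\,{}_2F_1(\tfrac12+\beta+k,\tfrac12+\beta-k;1+\alpha+\beta;1-z).$$

For arguments with real part at most $\frac12$, Euler's integral gives the following bounds. The derivative of the first hypergeometric factor is $O((1+|z|)^{1/4}/\alpha)$. The second factor is $O(1)$, and its derivative is $O(1/\alpha)$. Hence, in $L^2$,

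$$Sy_1=S\psi_0+O(1/\alpha),\qquad Sy_2=O(1).$$

Evaluating at $x=0$ shows that the Wronskian of $y_1$ and $y_2$ has modulus $2\alpha+O(1)$.

By the connection formula at infinity, $y_\pm=y_1-\rho e^{\pm i\pi\zeta}y_2$ decays as $x\to\pm\infty$, where

$$\zeta=\alpha-k+\tfrac12,\qquad\rho=\frac{\Gamma(1+\alpha-\beta)\,\Gamma(k+\frac12+\beta)}{4^\beta\,\Gamma(1+\alpha+\beta)\,\Gamma(k-k_2)} .$$

By our choice of $k$, we have $|\rho|\asymp\alpha^{-2\beta}$ and $|\sin\pi\zeta|\asymp1$. The Wronskian of $y_\pm$ is thus of size $\alpha|\rho|$. Expanding the Green's function in $y_1$ and $y_2$ gives

$$S(H_{\alpha\beta}+k^2)^{-1}S=c\,\langle Sy_1,\cdot\,\rangle Sy_1+T,\qquad c=O(\alpha^{2\beta-1}),\quad\|T\|=O(1/\alpha).$$

Since $\ell^2\sim2\alpha^2$, the numerical range gives $\|B\|=O(\alpha^{-2})$. Also $\lambda=O((1-\mu)\alpha)$. A nonzero solution of (4) would therefore require

$$1=c\lambda^2\big\langle Sy_1,B(1-\lambda^2TB)^{-1}Sy_1\big\rangle=c\lambda^2\,[\,I+O(\alpha^{-3})\,].\tag{14}$$

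The terms of order $\alpha^2$ cancel in $\overline H_{\alpha\beta}(e^{-2i\mu\theta}S\psi_0)$, which is thus $O(\alpha)$ in $L^2$. It follows that $BS\psi_0=\ell^{-2}S\psi_0+O(\alpha^{-3})$. One integration by parts then gives

$$I=\ell^{-2}\int_{-\pi/2}^{\pi/2}\cos^{2\beta+2}\theta\;e^{2i\alpha\theta}\,d\theta+O(\alpha^{-3})=O(\alpha^{-3}).$$

Since $\beta\le\mu$, the right side of (14) is $O\big((1-\mu)^2\alpha^{-2(1-\mu)}\big)=O(1/\log^2\alpha)$. For large $\alpha$ it cannot equal $1$. ∎

*Proof of Theorem 3.* Put $r=\eta/10$. The detuning $\delta$ increases with $\sigma$ and decreases with $\mu$. We use $(\delta,\mu)$ as coordinates and consider the rectangle $|\delta|\le r$, $\frac12+\eta\le\mu\le1$.

Apply Lemma 2 with radius $r/10$ and deform $\lambda$ from $0$ to $\varepsilon$. For large $n$, the disc $|k-k_2|<3r$ then contains exactly two eigenvalues. They are the roots of a real monic quadratic $q$, which varies continuously and agrees near the tip with that of Sec. III B. Let $k_c$ be their mean. At $\delta=\pm r$, one root lies within $r/10$ of each of $k_1$ and $k_2$. So $k_c$ lies within $r/10$ of $k_2\pm r/2$.

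Now truncate the rectangle at a level $\mu_1<1$, as close to $1$ as needed. Lemma 1 and (6) provide a function $k_*$ on it with $|k_*-k_2|\le r/10$. The quantity $q(k_*)$ never vanishes. By Theorem 1 it is positive at $(\delta,\mu)=(0,\mu_1)$, and hence it is positive everywhere.

At any point where $k_c=k_*$, we have

$$q(k)=(k-k_*)^2+q(k_*),\qquad k_\pm=k_*\pm i\sqrt{q(k_*)} .$$

This is an oscillatory instability, and it persists for nearby parameters. It remains to find sign changes of $k_c-k_*$.

At fixed $\mu$, this difference is negative at $\delta=-r$ and positive at $\delta=r$. This proves (a).

At fixed $\kappa$ as in (b), Eq. (6) gives $\delta>r$ at $\mu=\frac12+\eta$, while $\delta=\sigma-n-1<0$ at $\mu=1$. As $\mu$ increases, the segment therefore enters the rectangle at $\delta=r$, where $k_c>k_*$. It leaves either at $\delta=-r$, where $k_c<k_*$, or at $\mu=1$. In the second case $k_c=\frac12+\frac12\delta<\frac12$ at $\mu=1$. Then $k_c<k_*$ at $\mu_1$, provided $1-\mu_1$ and $\tau$ are small. This proves (b).

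The intervals in (b) have length $\frac78-2\eta$ and recur with period $2$. Letting $\eta\to0$ gives the lower density $7/16$. ∎

### F. Dynamical implications

For $\kappa\le1/2$, these spectral instabilities imply nonlinear orbital instability in $H^1$. We use Theorem 2 of [18] and the remark following it. They state that a $C^1$ curve of fixed points of a map is unstable if, at one of its points, the map equals a linear map of spectral radius greater than $1$ up to $O(\|v\|^p)$, with $p>1$.

For $F(u)=|u|^{2\kappa}u$, viewed as a real map, homogeneity gives

$$|F'(u+v)-F'(u)|\le C|v|^{2\kappa},\qquad|u|\,|F'(u+v)-F'(u)-F''(u)v|\le C|v|^{1+2\kappa}.$$

Since $|u_0'|\le C|u_0|$, the nonlinear remainder about $u_0$ is $O(\|v\|_{H^1}^{1+2\kappa})$ in $H^1$. By Duhamel's formula, the same bound holds for the time-one map in the rotating frame. The criterion therefore applies to the circle $\{e^{i\phi}u_0\}$.

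## IV. Conclusions & Future Challenges

We have shown that the level crossings of the Scarf II potential generate oscillatory instabilities of the $\mathcal{PT}$-supersymmetric soliton, although the linear spectrum remains real. The first crossing accounts for the special role of $\kappa=2/3$. Every later odd crossing produces a tongue in the range previously believed to be stable. The growth-rate coefficients at the tips decrease exponentially, which may be why these tongues have not been reported.

Several questions remain open. We have proved stability only near the linear limit, and stability between the tongues at all amplitudes would make the density $7/16$ exact. The threshold on $n$ in Theorem 3 is not explicit. The end points of the window found numerically at $\kappa=1$ in [6] have not been derived here. It would also be interesting to apply the monodromy argument to solitons in other shape-invariant complex potentials.
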